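\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{cited}{Concentration Theorem}

\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ind}[1]{\mathbb{I}\{#1\}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Sharp Error Exponent of Spectral Clustering\\ in Stochastic Block Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of A.~Y.~Zhang identifies the exact error exponent of spectral clustering in stochastic block models, however slowly the degrees diverge. We give a short proof of both its upper and its lower bound. We expand the eigenvectors in powers of the noise matrix and compare these powers with a power iteration that is clipped at every step. The clipped iterates are bounded by construction, so their stability under the deletion of a node follows from a one-line recursion. No leave-one-out eigenvector and no truncated $\ell_2$ perturbation theory is needed. The argument also gives a smaller remainder in the exponent.
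\end{abstract}

\section{Introduction}

Spectral clustering finds communities in a network by applying $k$-means to the leading eigenvectors of its adjacency matrix. Under the Stochastic Block Model (SBM) \cite{HLL}, operator norm estimates show that its error is polynomially small in the signal-to-noise ratio \cite{LR}. The true error is exponentially small. Abbe, Fan, Wang and Zhong \cite{AFWZ} proved this for two equal communities with degrees of order $\log n$. Zhang \cite{Zhang} then found the exact exponent for several unequal communities, with no logarithmic condition on the degrees, through a long analysis of the large rows of the eigenvector matrix. This suggests a question: \emph{can the exponent be obtained without studying how eigenvectors react to the removal of a node?}

We show that it can. Take $n$ nodes in $k\ge2$ communities of sizes $n_1,\dots,n_k$, with edge probability $p$ inside communities and $q$ between them. Let $z^*$ be the true labels, $\hat z$ the output of spectral clustering, and $\ell(\hat z,z^*)$ the fraction of misclustered nodes; Section~\ref{sec:pre} has the definitions. The result we reprove is the following.

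\begin{theorem}[{\cite[Theorem 1]{Zhang}}]\label{thm:intro}
Let $k$ be fixed and $n_a\asymp n$ for all $a\in[k]$. Suppose that $0<q<p\le 1/10$, $p\asymp q$ and $n(p-q)^2/p\to\infty$. Then
\[
\exp\big(-(1+o(1))J_{\min}\big)-2n^{-3}\le \E\ell(\hat z,z^*)\le \exp\big(-(1-o(1))J_{\min}\big)+2n^{-3},
\]
where $J_{\min}:=\min_{a\ne b}J_{ab}$ and
\begin{equation}\label{eq:J}
J_{ab}:=\max_{t>0}\Big((n_a-n_b)t\,\frac{p+q}{2}-n_a\log(qe^t+1-q)-n_b\log(pe^{-t}+1-p)\Big).
\end{equation}
\end{theorem}

The closest work is \cite{Zhang}, which contains the only earlier proof that we know. We keep three of its ideas: comparison with an oracle classifier, truncation of large coordinates, and leaving out one node (see also \cite{AFWZ}). Zhou \cite{Zhou} recently combined truncated row estimates with leave-one-out comparisons to bound the risk of a different, likelihood-based spectral method by a constant times an oracle risk. In the present model his assumptions require $p-q\asymp p$, which Theorem~\ref{thm:intro} does not.

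The simplification comes from changing what is truncated, and when. In \cite{Zhang} the eigenvectors are truncated after they are computed. One must then bound the removed part by a self-bounding argument, which is the truncated $\ell_2$ theorem of that paper. One must also align the eigenspace with each of its leave-one-out versions, after grouping the eigenvalues by their gaps. We instead truncate \emph{inside a recursion}. For the rescaled noise matrix $T$ and a deterministic vector $y$, we replace $T^my$ by the result of multiplying by $T$ and clipping the coordinates, $m$ times over. Every iterate is bounded, so a single node has little influence on it, and one Chernoff bound shows that clipping rarely acts. A Neumann series then transfers the conclusion to the eigenvectors.

The individual tools are known. Neumann series were used for entrywise eigenvector bounds in \cite{EKYY,EBW}, and leave-one-out sequences were run alongside an iteration in \cite{ZB,MWCC}. Clipping is also used as an algorithmic step in private power methods \cite{LNEN}. Our contributions are as follows.
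\begin{enumerate}
\item We show by an elementary clipped iteration that the powers of the noise matrix, applied to a fixed bounded vector, are small outside an exponentially small set of coordinates (Theorem~\ref{thm:clip}).
\item We deduce both halves of Theorem~\ref{thm:intro} from one comparison with the oracle. Apart from textbook inequalities, the only imported result is the operator norm bound for trimmed graphs \cite{LLV}, an input that \cite{Zhang} also takes from the literature.
\item We obtain the remainder $O(1/\log J_{\min})$ in both bounds. The remainders in \cite{Zhang} have order $(\log J_{\min})^{-1/2}$ in the upper bound and $(\log J_{\min})^{-1/4}$ in the lower bound.
\end{enumerate}

\paragraph{Organization.}
Section~\ref{sec:pre} describes the model, the algorithm and the standard preliminary estimates. Section~\ref{sec:main} states the main results, and Section~\ref{sec:proofs} proves them. The preliminary estimates are proved in the appendix.

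\paragraph{Notation.}
We write $[n]=\{1,\dots,n\}$ and $x_+=\max\{x,0\}$. The symbol $\norm{\cdot}$ denotes the Euclidean norm of a vector and the operator norm of a matrix. The $i$th row and column of $M$ are $M_{i\cdot}$ and $M_{\cdot i}$. For a vector $x$, its $i$th coordinate is $x(i)$, and $x_{-i}$ is $x$ with that coordinate deleted. The constants $c,C>0$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on the bounds in \eqref{eq:assume} below. Unnumbered constants may change from line to line. Throughout, $n$ is sufficiently large.

\section{Preliminaries}\label{sec:pre}

\subsection{The Stochastic Block Model}

The adjacency matrix $A$ is symmetric with zero diagonal. Its entries above the diagonal are independent Bernoulli variables, with mean $p$ if $z_i^*=z_j^*$ and mean $q$ otherwise. The loss is
\[
\ell(z,z^*):=\min_{\phi}\frac1n\sum_{i\in[n]}\ind{z_i\ne\phi(z_i^*)},
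\]
where $\phi$ ranges over the permutations of $[k]$. With $n_{\min}:=\min_a n_a$, our standing assumptions are
\begin{equation}\label{eq:assume}
k\ge2\text{ is fixed},\quad \frac{n}{n_{\min}}=O(1),\quad 0<q<p\le\frac12,\quad \frac pq=O(1),\quad \frac{n(p-q)^2}{p}\to\infty .
\end{equation}
We abbreviate
\[
J:=J_{\min},\qquad d:=np,\qquad \mu:=(p-q)n_{\min}/4,\qquad \sigma:=\mu/\sqrt n .
\]
Then $\mu\le d$ and $\mu^2/d\to\infty$, so both $\mu$ and $d$ diverge.

Let $\one_a\in\R^n$ be the indicator of community $a$, and let $\one:=\sum_a\one_a$. A row or column vector is \emph{block-constant} if it is constant on each community. Put
\[
P:=q\one\one^\top+(p-q)\sum_a\one_a\one_a^\top=\E A+pI,\qquad \Pi:=\sum_a n_a^{-1}\one_a\one_a^\top .
\]
Thus $\Pi$ projects orthogonally onto the block-constant vectors, $P\Pi=\Pi P=P$, and $P\succeq4\mu\Pi$. The rows of $P$ in community $a$ all equal one vector $\theta_a^*$. For $a\neq b$,
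\begin{equation}\label{eq:sep}
\theta_a^*-\theta_b^*=(p-q)(\one_a-\one_b)^\top,\qquad \norm{\theta_a^*-\theta_b^*}\asymp\sigma .
\end{equation}

\subsection{The Spectral Clustering Algorithm}

The procedure is the one analyzed in \cite{Zhang}.
\begin{enumerate}
\item \emph{Trim.} Obtain $\tilde A$ from $A$ by zeroing the row and column of every node of degree at least $\tau:=20d$.
\item \emph{Embed.} Let $\Lambda=\mathrm{diag}(\lambda_1,\dots,\lambda_k)$ hold the $k$ largest eigenvalues of $\tilde A$ in decreasing order, and let $U\in\R^{n\times k}$ hold corresponding orthonormal eigenvectors. Set $X_i:=U_{i\cdot}\Lambda=\tilde A_{i\cdot}U$.
\item \emph{Cluster.} Let $(\hat z,\hat\theta_1,\dots,\hat\theta_k)$ minimize $\sum_i\norm{X_i-\theta_{z_i}}^2$ over $z\in[k]^n$ and $\theta_1,\dots,\theta_k\in\R^{1\times k}$.
\end{enumerate}
Ties may be broken in any way. By optimality, $\hat\theta_{\hat z_i}$ is a center nearest to $X_i$.

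\subsection{Concentration and a Polynomial Bound}

We use the following result of Le, Levina and Vershynin.

\begin{cited}[{\cite[Theorem 2.1]{LLV}}]
Let $A$ be the adjacency matrix of an $n$-node graph with independent edges of probabilities $p_{ij}$. Let $d=\max_{ij}np_{ij}$ and $r\ge1$. With probability at least $1-n^{-r}$ the following holds. Choose any set of at most $10n/d$ nodes and reduce the weights of the incident edges arbitrarily. If the resulting graph has adjacency matrix $A'$ and maximal degree $d'$, then $\norm{A'-\E A}\le Cr^{3/2}(\sqrt d+\sqrt{d'})$, where $C$ is absolute.
\end{cited}

For an absolute constant $C_0$, define the rescaled noise matrix and the event on which it is small by
\[
T:=(\tilde A-P)/\mu,\qquad \eps:=C_0\sqrt d/\mu=o(1),\qquad \F:=\{\norm T\le\eps\}.
\]
Let $\G_i$ be the event that node $i$ and all its neighbors have degree less than $\tau$. On $\G_i$ we have $\tilde A_{i\cdot}=A_{i\cdot}$.

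\begin{lemma}\label{lem:trim}
If $C_0$ is large enough, then $\p(\F^{\mathsf c})\le n^{-3}+e^{-30d}$. Also $\p(\G_i^{\mathsf c})\le e^{-30d}$ for every $i$.
\end{lemma}

The next statement is the usual deterministic analysis of $k$-means, in the style of \cite{LR,Zhang}.

\begin{proposition}\label{prop:crude}
On $\F$ we have $\lambda_k\ge2\mu$, and every block-constant row vector $g$ satisfies
\begin{equation}\label{eq:iso}
(1-\eps)\norm g\le\norm{gU}\le\norm g .
\end{equation}
Moreover, on $\F$ the estimated clusters can be relabeled so that
\begin{equation}\label{eq:centers}
\max_a\norm{\hat\theta_a-\theta_a^*U}\le C\eps\sigma,\qquad
\ell(\hat z,z^*)=\frac1n\sum_i\ind{\hat z_i\ne z_i^*}\le C\eps^2 .
\end{equation}
\end{proposition}

\subsection{Oracle Scores and Their Exponents}

An oracle that knows $\Pi$ and $P$ can assign node $i$ to the $\theta_a^*$ nearest to $A_{i\cdot}\Pi$. For $b=z_i^*$ and $a\ne b$, define the score
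\[
S_{ia}:=A_{i\cdot}(\one_a-\one_b)-(n_a-n_b)\frac{p+q}{2}.
\]
By \eqref{eq:sep} and $\norm{\theta_a^*}^2-\norm{\theta_b^*}^2=(p^2-q^2)(n_a-n_b)$,
\begin{equation}\label{eq:score}
\norm{A_{i\cdot}\Pi-\theta_b^*}^2-\norm{A_{i\cdot}\Pi-\theta_a^*}^2=2(p-q)S_{ia}.
\end{equation}
So the oracle prefers $a$ to the true label exactly when $S_{ia}>0$. Cram\'er's method gives the probability of this event, with room for a small margin.

\begin{proposition}\label{prop:oracle}
We have $J\asymp\mu^2/d$ and $J\le2d$. If $J^{-1/2}\le\eta=o(1)$ and $a\ne b=z_i^*$, then
\[
e^{-J_{ab}-C\eta J}\le\p(S_{ia}>\eta\mu)\le\p(S_{ia}\ge-\eta\mu)\le e^{-J_{ab}+C\eta J}.
\]
\end{proposition}

In particular $J\to\infty$, $J\le C\mu$ and $\eps\asymp J^{-1/2}$.

\section{Main Results}\label{sec:main}

\subsection{Upper and Lower Bounds}

The following quantitative statement contains Theorem~\ref{thm:intro}.

\begin{theorem}\label{thm:main}
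Under \eqref{eq:assume},
\[
\exp\Big(-\Big(1+\frac{C}{\log J}\Big)J\Big)-n^{-3}\le\E\ell(\hat z,z^*)\le\exp\Big(-\Big(1-\frac{C}{\log J}\Big)J\Big)+n^{-3}.
\]
\end{theorem}

The proof shows that $\hat z_i$ agrees with the oracle, up to a margin $o(\mu)$ in the scores, outside a set of nodes of expected proportion $e^{-2J}$. Each leading eigenvector has the form $\sum_{m\ge0}\gamma^mT^mv$, with $\gamma\le1/2$ and $v$ block-constant. Although $\gamma$ and $v$ are random, $v$ is a combination of the $k$ deterministic vectors $\one_a$. It therefore suffices to control the coordinates of $T^m\one_a$.

\subsection{Clipped Power Iteration}

Let $f_t$ clip each coordinate of a vector to $[-t,t]$. This map is $1$-Lipschitz in the Euclidean norm and does not increase that norm. Given $0<\delta\le1$ and a deterministic $y\in\R^n$, define
\begin{equation}\label{eq:iter}
x_0:=y,\qquad x_m:=f_{t_m}(Tx_{m-1}),\qquad\text{where } t_1:=1\text{ and }t_m:=\delta\text{ for }m\ge2 .
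\end{equation}
The iteration is only a device of the proof and is not part of the algorithm.

\begin{theorem}\label{thm:clip}
Under \eqref{eq:assume}, there are constants $\kappa\in(0,1]$ and $C_1>0$ such that the following holds with $\delta:=C_1/\log J$. For all deterministic $y$ with $\norm y_\infty\le\kappa$ and all $m\ge1$,
\[
\E\big[\norm{T^my-x_m}^2\,\ind{\F}\big]\le4ne^{-3J}.
\]
\end{theorem}

In words, up to an exponentially small mean square error, the coordinates of $Ty$ are bounded by $1$ and those of all higher powers are bounded by $\delta=o(1)$. A Chernoff bound for one coordinate of $Tx_{m-1}$ needs two things: a small $\ell_2$ norm for $x_{m-1}$, and a bounded $\ell_\infty$ norm. The contraction $T$ supplies the first and clipping supplies the second. The same contraction keeps the clipping errors from accumulating.

\section{Proofs of Theorem~\ref{thm:main} and Theorem~\ref{thm:clip}}\label{sec:proofs}

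We keep the constants $\kappa$ and $\delta$ of Theorem~\ref{thm:clip} throughout, and note that $\eps=o(\delta)$.

\subsection{Proof of Theorem~\ref{thm:main}}

\noindent\emph{Regular nodes.}
Let $R_{m,a}$ be the vector $T^my-x_m$ obtained from $y=\kappa\one_a$, and put
\[
\rho(i):=\sum_{a\in[k]}\sum_{m\ge1}2^{-m}|R_{m,a}(i)| .
\]
Theorem~\ref{thm:clip} and Minkowski's inequality give $\E[\norm\rho^2\ind\F]\le4k^2ne^{-3J}$. Call node $i$ \emph{regular} if $\G_i$ holds and $\rho(i)\le\delta$, and let $N$ count the other nodes. By Lemma~\ref{lem:trim}, Markov's inequality and $J\le2d$,
\begin{equation}\label{eq:N}
\E[N\ind\F]\le ne^{-30d}+4k^2\delta^{-2}ne^{-3J}\le ne^{-2J}.
\end{equation}

Until the last step, assume that $\F$ holds and $i$ is regular. Since $\norm{x_m}_\infty\le t_m$, we have $\kappa|(T\one_a)(i)|\le1+2\delta$ and $\kappa\sum_{m\ge2}2^{-m}|(T^m\one_a)(i)|\le2\delta$ for each $a$. A block-constant $v$ is a combination of the $\one_a$ with coefficients at most $\norm v/\sqrt{n_{\min}}$ in absolute value. Hence, simultaneously for all such $v$,
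\begin{equation}\label{eq:reg}
|T_{i\cdot}v|\le\frac{C\norm v}{\sqrt n},\qquad \sum_{m\ge2}2^{-m}|(T^mv)(i)|\le\frac{C\delta\norm v}{\sqrt n}.
\end{equation}

\medskip\noindent\emph{Linearizing the embedding.}
Let $u$ be a column of $U$, with eigenvalue $\lambda\ge2\mu$. The eigenvalue equation reads
\[
u=v+\gamma Tu,\qquad v:=Pu/\lambda,\qquad\gamma:=\mu/\lambda\in(0,1/2].
\]
Here $v$ is block-constant, $\norm{u-v}\le\eps$ and $\norm v\le2$. Since $\norm{\gamma T}<1$, we have $u=\sum_{m\ge0}\gamma^mT^mv$, and therefore $T(u-v)=\sum_{m\ge2}\gamma^{m-1}T^mv$. Now $(I-\Pi)u=(u-v)-\Pi(u-v)$. We bound the contribution of $u-v$ by the second part of \eqref{eq:reg}, and that of $\Pi(u-v)$ by the first part. This gives
\[
|T_{i\cdot}(I-\Pi)u|\le C(\delta+\eps)/\sqrt n\le C\delta/\sqrt n .
\]
Put $Y:=A_{i\cdot}\Pi$ and $b:=z_i^*$. As $A_{i\cdot}=\tilde A_{i\cdot}=\theta_b^*+\mu T_{i\cdot}$ and $\theta_b^*\Pi=\theta_b^*$, we obtain
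\begin{equation}\label{eq:lin}
\norm{X_i-YU}=\mu\norm{T_{i\cdot}(I-\Pi)U}\le C\delta\sigma,\qquad \norm{Y-\theta_b^*}=\mu\norm{T_{i\cdot}\Pi}\le C\sigma ,
\end{equation}
where the last bound is the first part of \eqref{eq:reg}.

\medskip\noindent\emph{Comparison with the oracle.}
Label the clusters as in Proposition~\ref{prop:crude}. For every $a\in[k]$, the vector $Y-\theta_a^*$ is block-constant, and it has norm at most $C\sigma$ by \eqref{eq:sep} and \eqref{eq:lin}. So \eqref{eq:lin}, \eqref{eq:centers} and \eqref{eq:iso} give
\[
\norm{X_i-\hat\theta_a}=\norm{(Y-\theta_a^*)U}+O(\delta\sigma)=\norm{Y-\theta_a^*}+O(\delta\sigma).
\]
Square this, and use \eqref{eq:score} together with $\sigma^2\le(p-q)\mu$. For $a\ne b$ we get
\[
\norm{X_i-\hat\theta_b}^2-\norm{X_i-\hat\theta_a}^2=2(p-q)\big(S_{ia}+O(\delta\mu)\big).
\]
The left side is nonnegative if $\hat z_i=a$, and if it is positive then $\hat z_i\ne b$. Hence, with $\eta:=C\delta$ and $M_i:=\max_{a\ne z_i^*}S_{ia}$,
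\begin{equation}\label{eq:sandwich}
\ind{M_i>\eta\mu}\le\ind{\hat z_i\ne z_i^*}\le\ind{M_i\ge-\eta\mu}.
\end{equation}

\medskip\noindent\emph{Taking expectations.}
Let $D:=n^{-1}N\ind\F+\ind{\F^{\mathsf c}}$. By \eqref{eq:centers} and \eqref{eq:sandwich}, for every realization of the graph,
\[
\frac1n\sum_i\ind{M_i>\eta\mu}-D\le\ell(\hat z,z^*)\le\frac1n\sum_i\ind{M_i\ge-\eta\mu}+D .
\]
By \eqref{eq:N} and Lemma~\ref{lem:trim}, $\E D\le2e^{-2J}+n^{-3}$. We now apply Proposition~\ref{prop:oracle}. On the right we take a union bound over $a$. On the left we choose $(a,b)$ with $J_{ab}=J$ and keep only the nodes of community $b$. The result is
\[
\frac{n_{\min}}{n}e^{-J-C\eta J}-2e^{-2J}-n^{-3}\le\E\ell(\hat z,z^*)\le ke^{-J+C\eta J}+2e^{-2J}+n^{-3}.
\]
Since $\eta\to0$ and $\eta J\asymp J/\log J\to\infty$, the prefactors and the terms $2e^{-2J}$ are absorbed by enlarging $C$. \qed

\subsection{Proof of Theorem~\ref{thm:clip}}

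\noindent\emph{Reduction to one coordinate.}
Let $e_m:=Tx_{m-1}-x_m$ be the part removed at step $m$, and let $R_m:=T^my-x_m$. Then $R_0=0$ and $R_m=TR_{m-1}+e_m$, so $\norm{R_m}\le\frac12\norm{R_{m-1}}+\norm{e_m}$ on $\F$. By Minkowski's inequality and induction, it suffices to prove
\begin{equation}\label{eq:goal}
\E\big[e_m(i)^2\,\ind\F\big]\le e^{-3J}\qquad\text{for all }i\in[n],\ m\ge1 .
\end{equation}
Fix $i$ and $m$, and write $t:=t_m\in[\delta,1]$, so that $|e_m(i)|=(|T_{i\cdot}x_{m-1}|-t)_+$. All iterates have coordinates in $[-1,1]$, and each row of $T$ has $\ell_1$ norm at most $(\tau+d)/\mu\le21d$. The event $\G_i^{\mathsf c}$ therefore contributes at most $(21d)^2e^{-30d}\le e^{-4J}$ to \eqref{eq:goal}.

\medskip\noindent\emph{Deleting node $i$.}
Remove $i$ from the graph, and trim the remaining graph according to its own degrees, with the same threshold $\tau$. Subtract the corresponding submatrix of $P$, divide by $\mu$, and call the result $T'$. Run \eqref{eq:iter} with $T'$, starting from $y_{-i}$, and call the iterates $x_l'$. They are independent of $A_{i\cdot}$. Put
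\[
w:=x'_{m-1},\qquad \xi:=\frac1\mu\sum_{j\ne i}(A_{ij}-P_{ij})w(j).
\]

Suppose that $\F\cap\G_i$ holds. The neighbors of $i$ have degree below $\tau$ both before and after the deletion, and the other degrees do not change. So $T'$ is $T$ with row and column $i$ removed, and in particular $\norm{T'}\le\eps$. Let $\Delta_l:=\norm{(x_l)_{-i}-x_l'}$. We have $(Tx_l)_{-i}=T'(x_l)_{-i}+x_l(i)\,(T_{\cdot i})_{-i}$, where $|x_l(i)|\le1$. Since clipping is $1$-Lipschitz,
\[
\Delta_0=0,\qquad\Delta_{l+1}\le\eps\Delta_l+\eps .
\]
Thus $\Delta_l\le1$ for all $l$. As $\tilde A_{i\cdot}=A_{i\cdot}$, it follows that
\begin{equation}\label{eq:loo}
|T_{i\cdot}x_{m-1}-\xi|\le|T_{ii}|+\norm{T_{i\cdot}}\Delta_{m-1}\le2\eps\le t/2 .
\end{equation}
Since clipping does not increase norms, $\F\cap\G_i$ also implies the event
\[
\mathcal W:=\big\{\norm w^2\le\kappa^2\eps^{2(m-1)}n\big\},
\]
which depends on $w$ alone.

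\medskip\noindent\emph{A Chernoff bound.}
For a Bernoulli variable $B$ with mean at most $p$ and any real $\alpha$,
\[
\log\E e^{\alpha(B-\E B)}\le p(e^\alpha-1-\alpha)\le p\alpha^2e^{|\alpha|}.
\]
Take $s:=10J/t$. Using $\norm w_\infty\le1$, $J\le C\mu^2/d$ and $J\le C\mu$, we obtain
\begin{equation}\label{eq:mgf}
\log\E\big[e^{\pm s\xi}\mid w\big]\le p\frac{s^2}{\mu^2}e^{s/\mu}\norm w^2\le\frac{CJ}{t^2}e^{C/t}\frac{\norm w^2}{n}\le Je^{C_2/t}\frac{\norm w^2}{n},
\end{equation}
with a constant $C_2>0$ that does not depend on $\kappa$ or $C_1$. Choose $\kappa:=e^{-C_2/2}$ and $C_1:=2C_2$. Then the right side of \eqref{eq:mgf} is at most $J$ on $\mathcal W$. Indeed, for $m=1$ we have $e^{C_2/t}\kappa^2=1$, and for $m\ge2$ we have $e^{C_2/t}\eps^2=\sqrt J\eps^2\le1$.

Finally, $x_+^2\le e^{sx}$ for all real $x$, because $s\ge1$. By \eqref{eq:loo},
\[
\E\big[e_m(i)^2\ind{\F\cap\G_i}\big]\le\E\big[(|\xi|-t/2)_+^2\ind{\mathcal W}\big]\le e^{-5J}\,\E\big[(e^{s\xi}+e^{-s\xi})\ind{\mathcal W}\big]\le2e^{-4J}.
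\]
Adding the contribution of $\G_i^{\mathsf c}$ gives the bound $3e^{-4J}\le e^{-3J}$, which is \eqref{eq:goal}. \qed

\appendix
\section{Proofs of the Preliminary Results}

\begin{proof}[Proof of Lemma~\ref{lem:trim}]
If $B\sim\mathrm{Binomial}(n,p)$, then
\[
\p(B\ge\tau-1)\le e^{-3(\tau-1)+(e^3-1)d}\le e^{3-40d}.
\]
Each degree is stochastically dominated by $B$. Given $A_{ij}=1$, the degree of $j$ is dominated by $1+B$. A union bound gives $\p(\G_i^{\mathsf c})\le(1+d)e^{3-40d}\le e^{-30d}$. By Markov's inequality, the probability that more than $10n/d$ nodes are trimmed is at most $de^{3-40d}\le e^{-30d}$. Now apply the Concentration Theorem with $r=3$ and $d'\le20d$, and use $\norm{P-\E A}=p\le\sqrt d$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:crude}]
Weyl's inequality and $P\succeq4\mu\Pi$ give $\lambda_k\ge4\mu-\eps\mu\ge2\mu$. Hence $(I-\Pi)U=\mu(I-\Pi)TU\Lambda^{-1}$ has norm at most $\eps$. Let $U^*$ have columns $\one_a/\sqrt{n_a}$. For unit $x\in\R^k$ we have $\norm{U^{*\top}Ux}=\norm{\Pi Ux}\in[1-\eps,1]$. So the square matrix $U^{*\top}U$ has all its singular values in this interval. This proves \eqref{eq:iso}, since $g=(gU^*)U^{*\top}$.

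The labels $z^*$ with centers $\theta_a^*U$ have $k$-means cost $\mu^2\norm{TU}_{\rm F}^2\le k\eps^2n\sigma^2$. By optimality and the triangle inequality,
\begin{equation}\label{eq:cost}
\sum_i\norm{\hat\theta_{\hat z_i}-\theta^*_{z_i^*}U}^2\le4k\eps^2n\sigma^2 .
\end{equation}
Averaging over community $a$ shows that some estimated center lies within $C\eps\sigma$ of $\theta_a^*U$. By \eqref{eq:sep} and \eqref{eq:iso}, the points $\theta_a^*U$ are at mutual distance at least $c\sigma$. The $k$ centers just found are therefore distinct, and relabeling gives the first part of \eqref{eq:centers}. Each $i$ with $\hat z_i\ne z_i^*$ now contributes at least $c\sigma^2$ to \eqref{eq:cost}, so there are at most $C\eps^2n=o(n)$ such nodes. Any permutation other than the identity makes at least $n_{\min}-o(n)$ errors, so the identity attains the minimum in $\ell$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:oracle}]
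Let $S:=S_{ia}-B$, where the independent variable $B\sim\mathrm{Bernoulli}(p)$ stands in for the missing self-loop. Then $S\le S_{ia}\le S+1$, and the expression maximized in \eqref{eq:J} is $-\psi(t)$, where $\psi(t):=\log\E e^{tS}$.

Under the tilted law $d\mathbb Q_t=e^{tS-\psi(t)}d\p$, the variable $S$ has mean $\psi'(t)$ and variance $\psi''(t)$. Its Bernoulli terms remain independent. The $n_a$ added terms have their odds multiplied by $e^t$, and the $n_b$ subtracted terms have theirs multiplied by $e^{-t}$. At
\[
\bar t:=\log\frac{p(1-q)}{q(1-p)}\le\frac{2(p-q)}{q}\le\frac{C\mu}{d}
\]
the parameters $p$ and $q$ are exchanged, and on $[0,\bar t]$ all parameters stay in $[q,p]$. With $h:=(n_a+n_b)(p-q)/2\asymp\mu$, we therefore have
\[
\psi(0)=0,\qquad\psi'(0)=-h,\qquad\psi'(\bar t)=h,\qquad0<\psi''\le d\ \text{ on }[0,\bar t].
\]
So the convex function $\psi$ attains its minimum $-J_{ab}$ at some $t^*\in(0,\bar t)$, and $2h\le d\bar t$. Convexity gives $J_{ab}\le h\bar t$, and Taylor's formula gives $J_{ab}\ge-\psi(h/d)\ge h^2/(2d)$. Thus $J\asymp\mu^2/d$, $\bar t\le C$ and $\bar t\mu\le CJ$. For a pair with $n_a\le n_b$, the first two terms in \eqref{eq:J} are nonpositive, whence $J\le-n_b\log(1-p)\le2d$.

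For the upper tail estimate, Markov's inequality at $t^*$ and $\eta J\ge1$ give
\[
\p(S_{ia}\ge-\eta\mu)\le\p(S\ge-\eta\mu-1)\le e^{-J_{ab}+\bar t(\eta\mu+1)}\le e^{-J_{ab}+C\eta J}.
\]
For the lower estimate, note that $\sqrt d\le C\mu J^{-1/2}\le C\eta\mu=o(h)$. We may thus pick $t\in(0,\bar t)$ with $\psi'(t)=\eta\mu+2\sqrt d$. By Chebyshev's inequality, $\mathbb Q_t(\eta\mu<S<\eta\mu+4\sqrt d)\ge3/4$. Since $\psi(t)\ge-J_{ab}$, undoing the tilt yields
\[
\p(S_{ia}>\eta\mu)\ge\tfrac34\,e^{\psi(t)-t(\eta\mu+4\sqrt d)}\ge e^{-J_{ab}-C\eta J}.\qedhere
\]
\end{proof}

\end{document}
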